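# A Short Proof of Crystallization in Large Wireless Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a two-hop Rayleigh-fading network in which $K$ matched-filtering relays serve $M$ source-destination pairs. Morgenshtern and Bölcskei showed that this network "crystallizes": when $K$ grows like $M^3$ or $M^2$, depending on the protocol, every link keeps a positive capacity and ceases to fade. Their proof rests on a large-deviations technique for sums of dependent random variables. We give a short proof that uses only sums of independent variables. Conditioned on the gains from the relay inputs to a given destination, the interfering channels are exactly independent Gaussians. One elementary moment inequality then yields the concentration, ergodic-capacity, and outage theorems for both protocols at once. The tail exponents improve from $2/7$ and $2/9$ to $2/5$ and $2/7$, and the prefactors no longer depend on $M$ and $K$.

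## I. Introduction

Relays that know the phases of their own channels can separate concurrent transmissions without cooperating. Bölcskei, Nabar, Oyman, and Paulraj [2] proved this for a fixed number of source-destination pairs, with a protocol (P1) that assigns each relay to one pair. Dana and Hassibi [3] studied the power efficiency of a protocol (P2) in which every relay serves all pairs.

Morgenshtern and Bölcskei [1] let both the number of pairs $M$ and the number of relays $K$ grow. Their central result is that the signal to interference plus noise ratio (SINR) of each link concentrates [1, Theorems 1 and 2]. From it they derive that the critical number of relays is of order $M^3$ for P1 and $M^2$ for P2 [1, Theorems 3 and 4], and that the links become nonfading [1, Theorem 5]. This paper reproves these five theorems.

### A. Contributions and Relation to Previous Work

The only earlier proof known to us is that of [1]. It expands the interference power into a triple sum of dependent random variables (RVs) and splits this sum into classes with independent phases. A truncation theorem is then applied in nested fashion, and the pieces are reassembled with five kinds of union bound. The details for P2 are omitted there. Our contributions are the following.

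- We leave the interference power unexpanded. Each interfering backward channel enters a relay's filter only together with an independent uniform forward phase, so the filter is independent of that channel. The interference power is therefore, conditionally, a sum of independent exponential RVs (Lemma 1). This replaces the truncation technique.

- We obtain a single moment estimate for both protocols (Lemma 2). High moments give the concentration theorems, including the explicit constants of [1]. The second moment gives the capacity upper bound, for which [1] integrates the tail bound.

- Our bounds carry no prefactor depending on $M$ or $K$, so they remain effective however fast $K$ grows.

The tools are classical. Conditioning on a linear combiner to make the interference Gaussian is standard for maximum-ratio combining; see, e.g., [4, proof of Proposition 2]. Masking by a uniform phase is the principle of the one-time pad. The moment inequality is Rio's form [5] of the Marcinkiewicz–Zygmund inequality (see also [6], [7]) and is proved in the Appendix. The capacity lower bound uses the argument of [8], [9], as do [1] and [3]. What we add is the observation that the conditioning applies to P1 and P2, although their filters are built from the interfering channels.

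We do not treat the two further topics of [1], namely cooperating relays and noncoherent relaying.

### B. Notation

We write $\|X\|_p=(\mathbb E|X|^p)^{1/p}$, $(x)^+=\max[x,0]$, and $[1:M]=\{1,\dots,M\}$. The phase factor of $z\ne0$ is $\tilde z=z/|z|$, and $z^*$ is its complex conjugate $\Re z-\mathrm i\,\Im z$. The circularly symmetric Gaussian law with variance $\tau$ is $\mathcal{CN}(0,\tau)$. Logarithms are binary. Constants implied by $O(\cdot)$ do not depend on $M$ or $K$.

### C. Organization of the Paper

Section II sets up the model. Section III proves the concentration results, and Section IV derives capacity scaling and crystallization. Section V concludes.

## II. Channel and Signal Model

### A. General Assumptions

Let $M,K\ge2$. In the first time slot, relay $k$ receives $r_k$. In the second, it transmits $t_k$ and destination $m$ receives $y_m$, where

$$
r_k=\sum_{j=1}^M\sqrt{E_{k,j}}\,h_{k,j}s_j+z_k,\qquad
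y_m=\sum_{k=1}^K\sqrt{P_{m,k}}\,f_{m,k}t_k+w_m .
$$

The fading coefficients $h_{k,j},f_{j,k}\sim\mathcal{CN}(0,1)$, the inputs $s_j\sim\mathcal{CN}(0,1/M)$, and the noises $z_k,w_m\sim\mathcal{CN}(0,\sigma^2)$ are jointly independent. We collect the fading coefficients in matrices $\mathbf H$ and $\mathbf F$. The path gains are deterministic and satisfy

$$
0<\underline E\le E_{k,j}\le\overline E,\qquad 0<\underline P\le P_{m,k}\le\overline P .
$$

These four bounds, the noise variance $\sigma^2>0$, and the total relay power $P_{\rm rel}>0$ are fixed constants.

### B. Protocols P1 and P2

Relay $k$ serves a set $J_k\subseteq[1:M]$ of $n$ pairs, and each pair is served by $Kn/M$ relays. **Protocol P1** is the case $n=1$, which requires that $M$ divide $K$. **Protocol P2** is the case $n=M$. The relay transmits

$$
t_k=\sqrt{\frac{P_{\rm rel}/K}{\sigma^2+\frac1M\sum_jE_{k,j}}}\;g_kr_k,\qquad
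g_k=\frac1{\sqrt n}\sum_{j\in J_k}\theta_{k,j},\qquad
\theta_{k,j}=\tilde h_{k,j}^*\tilde f_{j,k}^* .
$$

Fix a destination $m$ and define

$$
v_k=f_{m,k}g_k,\qquad
c_k=\sqrt{\frac{P_{\rm rel}P_{m,k}}{\sigma^2+\frac1M\sum_jE_{k,j}}},\qquad
C_{k,j}=c_k\sqrt{E_{k,j}} .
$$

Then

$$
y_m=\sum_{j=1}^MG_js_j+\frac1{\sqrt K}\sum_{k=1}^Kc_kv_kz_k+w_m,\qquad
G_j=\frac1{\sqrt K}\sum_{k=1}^KC_{k,j}v_kh_{k,j}. \tag{1}
$$

Given $\mathbf H$ and $\mathbf F$, this is a Gaussian channel from $s_m$ to $y_m$ with

$$
\mathrm{SINR}_m=\frac{|G_m|^2}{MD},\qquad D=Q+\sigma^2N+\sigma^2, \tag{2}
$$

where the interference power $Q$ and the relay-noise gain $N$ are

$$
Q=\frac1M\sum_{j\ne m}|G_j|^2,\qquad N=\frac1K\sum_{k=1}^Kc_k^2|v_k|^2 .
$$

We have $\underline c\le c_k\le\overline c$ and $\underline C\le C_{k,j}\le\overline C$, with the constants of [1]:

$$
\underline c^2=\frac{P_{\rm rel}\underline P}{\overline E+\sigma^2},\qquad
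\overline c^2=\frac{P_{\rm rel}\overline P}{\underline E+\sigma^2},\qquad
\underline C^2=\underline E\,\underline c^2,\qquad
\overline C^2=\overline E\,\overline c^2 .
$$

We also put $\underline C_{\rm SN}^2=\underline C^2+\sigma^2(\underline c^2+1)$ and $\overline C_{\rm SN}^2=\overline C^2+\sigma^2(\overline c^2+1)$, and

$$
T=\min[M,K],\qquad \Lambda=\max[1,\overline C^2,\overline c^2],\qquad
\alpha=\begin{cases}5/2&\text{for P1,}\\ 7/2&\text{for P2.}\end{cases}
$$

## III. Concentration of the SINR

We first identify the conditional law of the interference. We then bound the centered moments of $G_m$, $Q$, and $N$, and apply Markov's inequality.

### A. The Interference Is Conditionally Gaussian

**Lemma 1.** *Given $\mathbf v=(v_1,\dots,v_K)$, the RVs $G_j$, $j\ne m$, are independent, and $G_j\sim\mathcal{CN}(0,\tau_j)$ with $\tau_j=\frac1K\sum_kC_{k,j}^2|v_k|^2$.*

*Proof:* Condition on $\mathbf H$ and on the $m$th row of $\mathbf F$. The phases $\tilde f_{j,k}$, $j\ne m$, remain independent and uniform on the unit circle. Hence so do their rotated conjugates $\theta_{k,j}$, $j\neq m$. This conditional law does not depend on the conditioning values, so the three families

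$$
(\theta_{k,j})_{k,\,j\ne m},\qquad (h_{k,m},f_{m,k})_k,\qquad (h_{k,j})_{k,\,j\ne m}
$$

are jointly independent. The vector $\mathbf v$ is a function of the first two. Given $\mathbf v$, the $G_j$, $j\ne m$, are thus fixed linear combinations of disjoint sets of independent $\mathcal{CN}(0,1)$ RVs. ∎

We next compute the means. The pairs $(v_k,h_{k,m})$ are independent across $k$. Since $g_k$ depends only on phases, the RVs $g_k$, $|f_{m,k}|$, and $|h_{k,m}|$ are independent. The $\theta_{k,j}$ are independent and uniform, so

$$
\mathbb E|g_k|^2=\mathbb E|v_k|^2=\mathbb E|v_kh_{k,m}|^2=1 .
$$

The product $\theta_{k,j}f_{m,k}h_{k,m}$ has mean zero for $j\ne m$. For $j=m$ it equals $|f_{m,k}||h_{k,m}|$, which has mean $\pi/4$. Therefore

$$
\mu:=\mathbb EG_m=\frac{\pi}{4\sqrt{Kn}}\sum_{k:\,m\in J_k}C_{k,m},\qquad
\mathbb E|G_m-\mu|^2\le\overline C^2 . \tag{3}
$$

By Lemma 1,

$$
\mathbb E[Q\mid\mathbf v]=\frac1K\sum_k\Big(\frac1M\sum_{j\ne m}C_{k,j}^2\Big)|v_k|^2 . \tag{4}
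$$

With $\underline\mu=\frac\pi4\underline C\sqrt{Kn}/M$ and $\overline\mu=\frac\pi4\overline C\sqrt{Kn}/M$, we conclude that

$$
\underline\mu\le\mu\le\overline\mu,\qquad
\underline C^2\tfrac{M-1}M\le\mathbb EQ\le\overline C^2\tfrac{M-1}M,\qquad
\underline c^2\le\mathbb EN\le\overline c^2 . \tag{5}
$$

### B. Moment Bounds

We use the following inequality, which is Lemma 3 in the Appendix. If $p\ge2$ and $X_1,\dots,X_r$ are independent complex RVs with $\|X_i\|_p\le\beta$, then

$$
\Big\|\sum_{i=1}^r(X_i-\mathbb EX_i)\Big\|_p\le2\beta\sqrt{pr}. \tag{6}
$$

The factor $2$ can be dropped if all $X_i$ have mean zero. Also, for $Y\sim\mathcal{CN}(0,\tau)$, $p\ge2$, and $q=\lceil p\rceil$, the arithmetic-geometric mean inequality gives

$$
\big\||Y|^2\big\|_p\le\tau\,(q!)^{1/q}\le\tau\,\frac{q+1}2\le\tau p . \tag{7}
$$

**Lemma 2.** *Let*

$$
Z_1=\tfrac12|G_m-\mu|,\qquad Z_2=\tfrac13\sqrt T\,|Q-\mathbb EQ|,\qquad Z_3=\sqrt K\,|N-\mathbb EN| .
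$$

*Then $\|Z_i\|_p\le2\Lambda p^\alpha$ for $i=1,2,3$ and all $p\ge2$.*

*Proof:* Put $\gamma=1$ for P1 and $\gamma=2p$ for P2. Then $\|g_k\|_{2p}^2\le\gamma$. For P1 this holds because $|g_k|=1$, and for P2 it is the mean-zero case of (6) with exponent $2p$. Independence and (7) give

$$
\big\||v_k|^2\big\|_p\le p\gamma,\qquad \|v_kh_{k,m}\|_p\le\|v_kh_{k,m}\|_{2p}\le p\sqrt\gamma . \tag{8}
$$

*Signal.* Applying (6) to the sum defining $G_m$ gives $\|Z_1\|_p\le\overline Cp^{3/2}\sqrt\gamma$.

*Noise.* For deterministic weights $0\le\omega_k\le\omega$, (6) and (8) give

$$
\Big\|\frac1K\sum_k\omega_k(|v_k|^2-1)\Big\|_p\le\frac{2\omega p^{3/2}\gamma}{\sqrt K}. \tag{9}
$$

Taking $\omega_k=c_k^2$ yields $\|Z_3\|_p\le2\overline c^2p^{3/2}\gamma$.

*Interference.* Let $V=\frac1K\sum_k|v_k|^2$, so that $\tau_j\le\overline C^2V$ and $\|V\|_p\le p\gamma$. By Lemma 1 and (7), given $\mathbf v$, the RV $Q$ is a sum of $M-1$ independent terms with $p$-norms at most $p\overline C^2V/M$. Apply (6) conditionally on $\mathbf v$, and then take the $p$-norm over $\mathbf v$:

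$$
\big\|Q-\mathbb E[Q\mid\mathbf v]\big\|_p\le\frac{2\overline C^2p^{3/2}}{\sqrt M}\|V\|_p\le\frac{2\overline C^2p^{5/2}\gamma}{\sqrt M}.
$$

By (4) and (9), we also have $\|\mathbb E[Q\mid\mathbf v]-\mathbb EQ\|_p\le2\overline C^2p^{3/2}\gamma/\sqrt K$. Adding the two bounds and using $2p+2\le3p$ gives $\|Z_2\|_p\le\overline C^2p^{5/2}\gamma$.

Since $p\ge2$, $\gamma\ge1$, and $\overline C\le\Lambda$, all three norms are at most $\Lambda p^{5/2}\gamma\le2\Lambda p^\alpha$. ∎

### C. Concentration Results for P1 and P2

For $x>0$, define

$$
L(x)=\frac1M\cdot\frac{\big((\underline\mu-2x)^+\big)^2}{\overline C_{\rm SN}^2+\frac{3x}{\sqrt T}+\sigma^2\frac{x}{\sqrt K}},
$$

$$
U(x)=\frac1M\cdot\frac{(\overline\mu+2x)^2}{\Big(\underline C^2\frac{M-1}M-\frac{3x}{\sqrt T}\Big)^++\sigma^2\Big(\underline c^2-\frac{x}{\sqrt K}\Big)^++\sigma^2},
$$

$$
B(x)=8\exp\Big(-\Big(\frac{x}{2e\Lambda}\Big)^{1/\alpha}\Big).
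$$

**Theorem 1 (Concentration).** *Under either protocol, for all $M,K\ge2$, $m\in[1:M]$, and $x>0$, the following holds with probability at least $1-B(x)$:*

$$
|G_m-\mu|\le2x,\qquad|Q-\mathbb EQ|\le\frac{3x}{\sqrt T},\qquad|N-\mathbb EN|\le\frac x{\sqrt K}. \tag{10}
$$

*In particular, $\mathbb P\{\mathrm{SINR}_m\notin[L(x),U(x)]\}\le B(x)$.*

*Proof:* Let $p=(x/(2e\Lambda))^{1/\alpha}$. If $p<2$, then $B(x)>8e^{-2}>1$ and there is nothing to prove. Otherwise, Markov's inequality and Lemma 2 give

$$
\mathbb P\{Z_i>x\}\le(2\Lambda p^\alpha/x)^p=e^{-p},\qquad i=1,2,3 .
$$

So (10) fails with probability at most $3e^{-p}\le B(x)$. Inserting (10) and (5) into (2), and using $Q,N\ge0$, gives $L(x)\le\mathrm{SINR}_m\le U(x)$. ∎

We now recover the statements of [1] with their constants. For P1 we have $T=M$, and the interval $[L_{\rm P1}(x),U_{\rm P1}(x)]$ of [1] is exactly $[L(x),U(x)]$. For P2, the interval $[L_{\rm P2}(x),U_{\rm P2}(x)]$ of [1] results from replacing $3x/\sqrt T$ by $4x/\sqrt T$ and $x/\sqrt K$ by $2x/\sqrt K$, so it contains $[L(x),U(x)]$. (Two misprints in [1] are corrected here; see the remark below.) The exponential rates in [1] are

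$$
\Delta_{\rm P1}=\min\Big[2^{-\frac{10}{21}},\frac{2^{-31/21}}{\overline C^2},\frac1{8\overline C^4},\frac1{4\overline c^4}\Big],\qquad
\Delta_{\rm P2}=\min\Big[2^{-\frac{11}{5}},\frac{2^{-61/36}}{\overline C^2},\frac1{8\overline C^4},\frac1{4\overline c^4}\Big].
$$

**Corollary 1 ([1, Theorems 1 and 2]).** *For all $M,K\ge2$ and $x\ge1$, under P1 and P2, respectively,*

$$
\mathbb P\{\mathrm{SINR}_m\notin[L_{\rm P1}(x),U_{\rm P1}(x)]\}\le302\,K^2M\,e^{-\Delta_{\rm P1}x^{2/7}},
$$

$$
\mathbb P\{\mathrm{SINR}_m\notin[L_{\rm P2}(x),U_{\rm P2}(x)]\}\le814\,K^2M^3e^{-\Delta_{\rm P2}x^{2/9}}.
$$

*Both prefactors can be replaced by $230$.*

*Proof:* Let $\Delta$ be the rate for the protocol at hand, and note that $\Delta\le\Lambda^{-2}\le\Lambda^{-1}$. Since $1/(\alpha+1)$ equals $2/7$ for P1 and $2/9$ for P2, it suffices to show that

$$
\min[1,B(x)]\le230\,e^{-y},\qquad y=\Delta x^{1/(\alpha+1)} . \tag{11}
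$$

If $y<2e$, the right side exceeds $1$, because $e^{2e}<230$. If $y\ge2e$, then $x\ge\Lambda y^{\alpha+1}\ge2e\Lambda y^\alpha$, so $B(x)\le8e^{-y}$. ∎

*Remark:* In the arXiv version of [1], the formula (55) for $U_{\rm P1}$ has $\overline c^2$ where its derivation, [1, (139)], gives $\underline c^2$. The formula (58) for $U_{\rm P2}$ has the factor $K/M^3$ in place of $K/M^2$. Both corrections are necessary, as one sees by taking $x=M^{1/4}$, $Kn=M^3$, and $M\to\infty$. The printed $U_{\rm P2}$ then tends to zero, while $L(x)$ has a positive limit. For P1, let all $E_{k,j}$ be equal, and let $P_{m,k}=\overline P$ if $m\in J_k$ and $P_{m,k}=\underline P<\overline P$ otherwise. By (10), the SINR tends in probability to $\frac{\pi^2}{16}\overline C^2/\underline C_{\rm SN}^2$, which exceeds the limit of the printed $U_{\rm P1}$.

## IV. Ergodic Capacity and Crystallization

Throughout this section, let

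$$
A=\frac{\underline\mu^2}{M\overline C_{\rm SN}^2}=\frac{\pi^2}{16}\,\frac{\underline C^2}{\overline C_{\rm SN}^2}\,\frac{Kn}{M^3}.
$$

The last factor is $K/M^3$ for P1 and $K/M^2$ for P2.

### A. Ergodic Capacity of P1 and P2

As in [1], the ergodic capacity of link $m$ induced by the protocol is $\mathsf C=\frac12I(s_m;y_m)$, where the factor $\frac12$ accounts for the two time slots. The destination knows the mean gain $\mu$ but not the fading realizations.

**Theorem 2 (Ergodic capacity; [1, Theorems 3 and 4]).** *For all $\epsilon,\delta>0$ there is a $T_0$ such that, under either protocol and for all $M,K\ge T_0$,*

$$
\frac12\log(1+A)\le\mathsf C\le\frac12\log\Big(1+\frac{\pi^2}{16}\,\frac{\overline C^2}{\underline C_{\rm SN}^2}\,\frac{\max[Kn,M^{2+\delta}]}{M^3}\,(1+\epsilon)\Big).
$$

*The lower bound holds for all $M,K\ge2$. The upper bound holds even if the destination knows $\mathbf H$ and $\mathbf F$.*

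The lower bound in [1] is the slightly weaker one with $(1-\epsilon)A$ in place of $A$.

*Proof:* Write $y_m=\mu s_m+W$. By (1), (3), and (5), the RV $W$ is uncorrelated with $s_m$, and

$$
\mathbb E|W|^2=\frac1M\mathbb E|G_m-\mu|^2+\mathbb ED\le\overline C_{\rm SN}^2 .
$$

The best linear estimate of $s_m$ from $y_m$ therefore has mean-square error at most $1/(M(1+A))$. The Gaussian law maximizes differential entropy for a given second moment, so

$$
I(s_m;y_m)\ge\log\frac{\pi e}M-\log\frac{\pi e}{M(1+A)}=\log(1+A).
$$

For the upper bound, the independence of $s_m$ and $(\mathbf H,\mathbf F)$ and Jensen's inequality give

$$
I(s_m;y_m)\le I(s_m;y_m\mid\mathbf H,\mathbf F)\le\log(1+\mathbb E\,\mathrm{SINR}_m). \tag{12}
$$

Lemma 2 with $p=2$ gives $\mathbb E|D-\mathbb ED|=O(T^{-1/2})$, and (5) gives $\mathbb ED\ge\underline C_{\rm SN}^2(1-1/M)$. Since $D\ge\sigma^2$,

$$
\mathbb E\frac1D\le\frac1{\mathbb ED}+\frac{\mathbb E|D-\mathbb ED|}{\sigma^2\,\mathbb ED}\le\frac{1+O(T^{-1/2})}{\underline C_{\rm SN}^2}.
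$$

Put $\Gamma=\max[Kn,M^{2+\delta}]$, so that $\sqrt\Gamma/M\ge M^{\delta/2}$. Splitting $G_m=\mu+(G_m-\mu)$ and using (3), we obtain

$$
\begin{aligned}
\sqrt{M\,\mathbb E\,\mathrm{SINR}_m}=\Big\|\frac{G_m}{\sqrt D}\Big\|_2
&\le\overline\mu\sqrt{\mathbb E\frac1D}+\frac{\overline C}\sigma\\
&\le\frac\pi4\,\frac{\overline C}{\underline C_{\rm SN}}\,\frac{\sqrt\Gamma}M\Big(1+O(T^{-1/2})+O(M^{-\delta/2})\Big).
\end{aligned}
$$

The last factor is at most $\sqrt{1+\epsilon}$ once $T$ is large. Squaring and substituting into (12) completes the proof. ∎

Taking $\delta<1$ shows that, as $M,K\to\infty$, the capacity stays bounded away from zero exactly when $Kn/M^3$ does. The network thus decouples at $K\propto M^3$ under P1 and at $K\propto M^2$ under P2.

### B. The "Crystallization" Phenomenon

The outage probability of link $m$ at rate $R\ge0$ is $P_{\rm out}(R)=\mathbb P\{\frac12\log(1+\mathrm{SINR}_m)\le R\}$. Define

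$$
\eta=\frac{2^{2R}-1}A,\qquad
a=\frac{16M}{\pi\underline C\sqrt{Kn}},\qquad
b=\frac{3/\sqrt T+\sigma^2/\sqrt K}{\overline C_{\rm SN}^2},\qquad
x(R)=\frac{1-\eta}{a+\eta b}.
$$

For P1, this is the function $x(R)$ of [1, Theorem 5].

**Theorem 3 (Crystallization).** *The following statements hold under either protocol.*

1. *If $x(R)>0$, then $P_{\rm out}(R)\le B(x(R))$. In particular, under P1,*
$$
P_{\rm out}(R)\le151\,K^2M\,e^{-\Delta_{\rm P1}x(R)^{2/7}} .
$$

2. *Let $0<\epsilon<1$, $Kn\ge M^3$, and $R\le\frac12\log(1+(1-\epsilon)A)$. There is a constant $\kappa>0$ such that the probability that any of the $M$ links is in outage is at most $M\,B(\kappa\epsilon\sqrt M)$. This tends to zero as $M\to\infty$, uniformly in $K$.*

3. *Let $Kn\ge M^3$. With probability at least $1-M\,B(M^{1/4})$, the SINR of every link equals its deterministic value $\mu^2/(M\,\mathbb ED)$ up to a factor $1+O(M^{-1/4})$.*

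*Proof:* For $t>0$ we have $((1-t)^+)^2>1-2t$. At $x=x(R)$, it follows that

$$
L(x)=A\,\frac{\big((1-ax/2)^+\big)^2}{1+bx}>A\,\frac{1-ax}{1+bx}=A\eta=2^{2R}-1 .
$$

An outage therefore implies $\mathrm{SINR}_m<L(x(R))$, and Theorem 1 gives the first bound in 1). The second follows from (11), since $230\le151K^2M$.

If $Kn\ge M^3$, then $K\ge M^2$ and $T=M$. Hence $a+b\le1/(\kappa\sqrt M)$, where

$$
\frac1\kappa=\frac{16}{\pi\underline C}+\frac{3+\sigma^2}{\overline C_{\rm SN}^2}.
$$

In 2) we have $\eta\le1-\epsilon$, so $x(R)\ge\kappa\epsilon\sqrt M$. Now sum the bound in 1) over the $M$ links.

For 3), apply (10) with $x=M^{1/4}$ to each link. Since $\mu\ge\frac\pi4\underline C\sqrt M$ and $\mathbb ED\ge\sigma^2$, both $G_m/\mu$ and $D/\mathbb ED$ are then $1+O(M^{-1/4})$. ∎

Statements 1) and 2) contain the conclusions of [1, Theorem 5], which concerns P1 and assumes $K\ge M^{3+\delta}$ for the limit. In [1], the limit $P_{\rm out}\to0$ is read off from the bound with prefactor $151K^2M$. That bound does tend to zero when $K$ is polynomial in $M$, because $x(R)\ge\kappa\epsilon\sqrt M$, but it need not do so for arbitrarily fast growth of $K$. Statement 2) covers all growth rates, including the critical one, and both protocols.

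## V. Conclusion

Crystallization follows from one exact property of the two protocols: the gains from the relay inputs to a destination are independent of the backward channels that interfere there. Once this is used, the signal, the noise, and the conditioned interference are all sums of independent terms, and a single moment inequality controls them. We do not claim that the resulting exponents $2/5$ and $2/7$ are optimal.

## Appendix: A Moment Inequality

The following lemma is known [5], [7]. Its proof bounds the second derivative of a squared norm, an approach due to Pinelis [6].

**Lemma 3.** *Let $p\ge2$, and let $X_1,\dots,X_r$ be independent complex RVs with $\|X_i\|_p\le\beta$. If all $X_i$ have mean zero, then $\|\sum_iX_i\|_p\le\beta\sqrt{pr}$. In general, (6) holds.*

*Proof:* The second claim follows from the first, since $\|X_i-\mathbb EX_i\|_p\le2\beta$. The first follows by induction on $r$ from

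$$
\|X+Y\|_p^2\le\|X\|_p^2+(p-1)\|Y\|_p^2, \tag{13}
$$

which we prove for independent $X,Y$ with finite $p$th moments and $\mathbb EY=0$.

We may assume that neither $X$ nor $Y$ vanishes almost surely. Then $\psi(t)=\mathbb E|X+tY|^p$ is positive on $[0,1]$, because $X=-tY$ with $t>0$ would force $Y$ to be constant, hence zero. The function $|z|^p$ is twice continuously differentiable on $\mathbb C=\mathbb R^2$, and the largest eigenvalue of its Hessian is $p(p-1)|z|^{p-2}$. We may differentiate twice under the expectation, with dominating function $p^2(|X|+|Y|)^p$. Independence and Hölder's inequality give

$$
\psi'(0)=p\,\Re\,\mathbb E\big[|X|^{p-2}X^*Y\big]=0,
$$

$$
\psi''(t)\le p(p-1)\,\mathbb E\big[|X+tY|^{p-2}|Y|^2\big]\le p(p-1)\,\psi(t)^{1-2/p}\,\|Y\|_p^2 .
$$

Let $\varphi=\psi^{2/p}$. Then $\varphi'(0)=0$, and since $u\mapsto u^{2/p}$ is concave,

$$
\varphi''\le\frac2p\,\psi^{2/p-1}\psi''\le2(p-1)\|Y\|_p^2 .
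$$

Taylor's formula on $[0,1]$ now gives (13). ∎
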